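\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\env}{\mathbf{w}}
\newcommand{\ww}{\mathrm{w}}

\title{\bf\Large Maximal Entropy Random Walks in $\bbZ$:\\ A short proof of linear speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duboux, Gerin and Offret proved that every Maximal Entropy Random Walk (MERW) on $\bbZ$ with bounded, non-constant i.i.d.\ loops escapes to infinity at an explicit positive speed. Their proof constructs the two extremal eigenvectors, applies the theory of random walks in ergodic environments to each of them, and reaches the other MERWs by a coupling.

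We give a short self-contained proof of the full result that needs none of these three steps. Given that it is unbounded above, a MERW is a concatenation of independent crossings whose laws do not depend on the eigenvector. The speed then comes from Birkhoff's theorem, and its positivity from the gambler's ruin formula. The description of the eigenvectors is obtained afterwards as a corollary.

\medskip\noindent
{\bf AMS Classification (2020):} 60K37, 60J10, 60F15, 82B41
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Maximal Entropy Random Walks on the line with loops}

A \emph{loop environment} is a sequence $\env=(\ww_i)_{i\in\bbZ}\in[0,M]^{\bbZ}$, where $M>0$ is fixed. It defines a weighted graph on $\bbZ$, whose adjacency matrix $A$ has entries
$$
a_{i,i}=\ww_i,\qquad a_{i,i\pm1}=1,\qquad a_{i,j}=0\quad\text{if }|i-j|>1.
$$
Write $a^{(n)}_{i,j}$ for the entries of $A^n$. The \emph{combinatorial spectral radius} of $A$ is
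$$
\lambda=\limsup_{n\to\infty}\big(a^{(n)}_{i,i}\big)^{1/n}.
$$
It is the same for all $i$, because $a_{j,j}^{(n+2|i-j|)}\geq a_{i,i}^{(n)}$.

\begin{defi}
Let $\psi$ be a positive sequence with $A\psi=\lambda\psi$. The MERW associated with $\psi$ is the Markov chain $X=(X_n)_{n\geq0}$ that jumps from $i$ to $j$ with probability $a_{i,j}\psi_j/(\lambda\psi_i)$. Its law when $X_0=k$ is denoted by $\bbP_k^{\env,\psi}$.
\end{defi}

These walks were introduced on finite graphs by Burda, Duda, Luck and Waclaw \cite{BDLW}, and on infinite graphs by Duboux and Offret \cite{DO}. On an infinite graph there may be many eigenvectors $\psi$, and hence many MERWs.

We use one basic property of these walks. A \emph{path} of length $|\gamma|=n\geq0$ is a sequence of integers $\gamma=(i_0,\dots,i_n)$ with increments in $\{-1,0,1\}$. Its \emph{weight}
$$
W(\gamma)=\lambda^{-n}\,a_{i_0,i_1}\cdots a_{i_{n-1},i_n}
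$$
is multiplicative under concatenation. Since the ratios $\psi_j/\psi_i$ telescope,
\begin{equation}\label{eq:path}
\bbP^{\env,\psi}_{i_0}(X\text{ begins with }\gamma)=W(\gamma)\,\frac{\psi_{i_n}}{\psi_{i_0}}.
\end{equation}

\subsection{Our results: one argument for all MERWs}

Suppose that the loops are i.i.d., bounded and not almost surely constant. The main theorem of Duboux, Gerin and Offret \cite[Theorem 3.4]{DGO}, together with its extremal case \cite[Theorem 3.1]{DGO}, says that in almost every environment each MERW satisfies almost surely
$$
\frac{X_n}{n}\to v\quad\text{or}\quad\frac{X_n}{n}\to-v,
\qquad\text{where}\qquad
\frac1v=\bbE\Big[\sum_{n\geq0}a^{(n)}_{0,0}\lambda^{-n}\Big]<\infty.
$$

The only proof we know of is the one in \cite{DGO}. There, $\lambda$ is computed by singularity analysis. Two extremal eigenvectors $\psi^\pm$ are built by compactness and described by generating functions. The two corresponding walks are handled by the law of large numbers for random walks in ergodic environments \cite{Alili,Zeitouni}. Any other MERW is shown to be transient by Vere-Jones' theory, and is then coupled with an extremal one. Green function estimates show that this coupling fails only finitely many times.

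The present proof treats all eigenvectors at once and needs to know nothing about them.
\begin{itemize}
\item In Section \ref{sec:det} the environment is fixed.
\begin{itemize}
\item We compute $\lambda$ by the Cauchy--Schwarz inequality (Lemma \ref{lem:radius}), and we bound the series $\sum_n a^{(n)}_{0,0}\lambda^{-n}$ by the gambler's ruin formula (Lemma \ref{lem:green}).
\item We show that every MERW, given that it is unbounded above, is the same concatenation of independent crossings (Proposition \ref{prop:crossings}).
\end{itemize}
\item In Section \ref{sec:iid} the environment is i.i.d.
\begin{itemize}
\item The concatenation has speed $v$ (Proposition \ref{prop:speed}), and the main theorem follows (Theorem \ref{th:main}).
\item From the theorem we deduce the list of all positive eigenvectors and the probability of each direction of escape (Corollary \ref{cor:eigen}).
\end{itemize}
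\item In the Appendix we recover the other expression of $v$ given in \cite{DGO}.
\end{itemize}

Apart from elementary facts on Markov chains, the only result used without proof is Birkhoff's theorem for an i.i.d.\ sequence (see \cite[Chapter 6]{Durrett}). With $\theta$ the shift, $(\theta\xi)_i=\xi_{i+1}$, it states that if $\xi=(\xi_i)_{i\in\bbZ}$ is i.i.d.\ and $g(\xi)$ is integrable, then $\frac1m\sum_{i=0}^{m-1}g(\theta^i\xi)\to\bbE[g(\xi)]$ almost surely.

\subsubsection*{Connection with random walks in a random potential}

The matrix $A/\lambda$ describes a random walk killed by a non-negative potential. Such walks conditioned to reach a distant point, and their Brownian analogues, were studied by Sznitman \cite{Sznitman}, Zerner \cite{Zerner}, and Kosygina and Mountford \cite{KM}. The closest result to Proposition \ref{prop:speed} is \cite[Proposition 2.2]{Kosygina}. Following Sznitman, Kosygina uses the ergodic theorem there to show that the quenched mean crossing time of a killed simple random walk on $\bbZ$ grows linearly with the distance.

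The other ideas are classical too. Proposition \ref{prop:crossings} is an elementary case of Doob's description of $h$-processes conditioned on their exit point \cite{Doob}; see also \cite{DO} for the link between MERWs and Martin boundaries. Deriving a speed from the ergodic theorem for passage times is Solomon's method \cite{Solomon}. The exchange of indices \eqref{eq:transport} is used in \cite[Proposition 3.2]{DGO}, following Alili \cite{Alili}. Our contribution is to combine these ideas so that the eigenvectors drop out of the proof.

\section{MERW on $\bbZ$: a fixed loop environment}\label{sec:det}

\subsection{Preliminaries}

\begin{lem}\label{lem:radius}
Suppose that, for each $\eps>0$, there are arbitrarily long intervals on which $\ww_j\geq M-\eps$. Then $\lambda=2+M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:radius}]
The row sums of $A$ are at most $2+M$, so $\lambda\leq2+M$. Given $\eps\in(0,M)$ and $n\geq1$, choose $i$ such that $\ww_j\geq M-\eps$ whenever $|j-i|\leq n$. We have $a^{(2nr)}_{i,i}\geq(a^{(2n)}_{i,i})^r$ for all $r\geq1$. Together with the symmetry of $A$ and the Cauchy--Schwarz inequality, this gives
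$$
\lambda^{2n}\geq a^{(2n)}_{i,i}=\sum_{|j-i|\leq n}\big(a^{(n)}_{i,j}\big)^2
\geq\frac1{2n+1}\Big(\sum_ja^{(n)}_{i,j}\Big)^2\geq\frac{(2+M-\eps)^{2n}}{2n+1}.
$$
Take $2n$-th roots, let $n\to\infty$, and then let $\eps\to0$.
\end{proof}

From now on $\lambda$ stands for $2+M$, and $W$ is defined with this value for every $\env\in[0,M]^\bbZ$. Weights are then probabilities. Indeed, let $Z$ be the lazy simple random walk that moves to each neighbour with probability $1/\lambda$ and holds with probability $M/\lambda$. Declare each holding step at $i$ \emph{fatal} with probability $1-\ww_i/M$, independently, and say that $Z$ is \emph{alive} until its first fatal step. Then $W(\gamma)$ is the probability that $Z$, started at the first point of $\gamma$, follows $\gamma$ and is still alive at its end.

\begin{defi}
For $k\neq m$, a \emph{crossing} from $k$ to $m$ is a path from $k$ to $m$ that visits $m$ only at its end. Let $\beta_i$ be the total weight of the crossings from $i$ to $i+1$, and $\alpha_i$ that of the crossings from $i$ to $i-1$. Let $S$ be the total weight of the paths from $0$ to $0$.
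\end{defi}

The numbers $\alpha_i,\beta_i$ are those of \cite{DGO}. Each is the probability of reaching a given neighbour alive, so it lies in $[1/\lambda,1]$. Starting from $0$, the walk $Z$ returns to $0$ alive with probability $\rho=(\ww_0+\beta_{-1}+\alpha_1)/\lambda$, and $S$ is its mean number of visits to $0$ while alive. Hence
\begin{equation}\label{eq:S}
S=\sum_{n\geq0}\frac{a^{(n)}_{0,0}}{\lambda^n}=\frac1{1-\rho}=\frac{\lambda}{\lambda-\ww_0-\beta_{-1}-\alpha_1}\in[1,\infty].
\end{equation}
The following bound is the only estimate needed for the positivity of the speed.

\begin{lem}\label{lem:green}
If $j\geq1$ and $\ww_j<M$, then $S\leq\lambda^2j/(M-\ww_j)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:green}]
Suppose that $Z$ steps from $0$ to $1$, then reaches $j$ before $0$, and then immediately takes a fatal step. In this case it never returns to $0$ alive. By the gambler's ruin formula,
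\[
\frac1S=1-\rho\geq\frac1\lambda\cdot\frac1j\cdot\frac{M-\ww_j}{\lambda}.\qedhere
\]
\end{proof}

\subsection{All MERWs are made of the same crossings}

Under a probability measure $\bbP^\env$, let $(\Gamma_i)_{i\in\bbZ}$ be independent, where $\Gamma_i$ is a crossing from $i$ to $i+1$ with law $W(\cdot)/\beta_i$. Define $Y^k=(Y^k_n)_{n\geq0}$ to be the infinite concatenation
$$
Y^k=\Gamma_k\Gamma_{k+1}\Gamma_{k+2}\cdots.
$$
No eigenvector appears in this definition.

Let $m>k$. Cutting at the first visits to $k+1,\dots,m-1$ identifies the crossings from $k$ to $m$ with the sequences made of one crossing from $i$ to $i+1$ for each $k\leq i<m$. So every crossing $\gamma$ from $k$ to $m$ satisfies
\begin{equation}\label{eq:Y}
\bbP^\env(Y^k\text{ begins with }\gamma)=\bbP^\env(\Gamma_k\cdots\Gamma_{m-1}=\gamma)=\frac{W(\gamma)}{\beta_k\cdots\beta_{m-1}},
\end{equation}
and the denominator is the total weight of these crossings.

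\begin{prop}\label{prop:crossings}
Let $\psi$ be any positive solution of $A\psi=\lambda\psi$, and let $k\in\bbZ$. For every measurable set $B$ of trajectories,
$$
\bbP_k^{\env,\psi}(X\in B,\ \sup X=+\infty)=\bbP_k^{\env,\psi}(\sup X=+\infty)\;\bbP^\env(Y^k\in B).
$$
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:crossings}]
For $m>k$, the event $H_m=\{X\text{ visits }m\}$ is the disjoint union, over the crossings $\gamma$ from $k$ to $m$, of the events $\{X\text{ begins with }\gamma\}$. By \eqref{eq:path}, these have probabilities $W(\gamma)\psi_m/\psi_k$, so
\begin{equation}\label{eq:hit}
\bbP_k^{\env,\psi}(H_m)=\beta_k\cdots\beta_{m-1}\,\frac{\psi_m}{\psi_k}.
\end{equation}
The factor $\psi_m/\psi_k$ cancels when we condition on $H_m$. Thus, given $H_m$, the path of $X$ up to its first visit to $m$ has the law \eqref{eq:Y}. In particular, if $\eta$ is a crossing from $k$ to some $\ell>k$, then for all $m\geq\ell$,
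$$
\bbP_k^{\env,\psi}(X\text{ begins with }\eta,\ H_m)=\bbP_k^{\env,\psi}(H_m)\;\bbP^\env(Y^k\text{ begins with }\eta).
$$
As $m\to\infty$, the events $H_m$ decrease to $\{\sup X=+\infty\}$. This proves the claim when $B$ is the set of trajectories beginning with $\eta$. Any two such sets are nested or disjoint, and they generate the $\sigma$-algebra on the infinite paths from $k$ that are unbounded above. Both sides of the claim are measures on that space with the same total mass, so they coincide.
\end{proof}

\section{MERW on $\bbZ$: linear speed for i.i.d.\ loops}\label{sec:iid}

The environment now has law $\mu=\nu^{\otimes\bbZ}$, under the same assumption as in \cite{DGO}.

\begin{hypothesis}[Hyp-$\nu$]
The probability measure $\nu$ is carried by $[0,M]$, its support contains $M$, and it is not the point mass at $M$.
\end{hypothesis}

By independence, Lemma \ref{lem:radius} applies to $\mu$-almost every $\env$, so the combinatorial spectral radius is indeed $2+M$.

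Choose $\delta>0$ with $q:=\nu([0,M-\delta])>0$. The first $j\geq1$ such that $\ww_j\leq M-\delta$ is a geometric random variable of mean $1/q$. Applying Lemma \ref{lem:green} at this site gives $\bbE_\mu[S]\leq\lambda^2/(\delta q)$. Therefore
\begin{equation}\label{eq:v}
v:=\frac1{\bbE_\mu[S]}\geq\frac{\delta q}{\lambda^2}>0.
\end{equation}

\subsection{Speed of the concatenated crossings}

\begin{prop}\label{prop:speed}
Assume (Hyp-$\nu$). For $\mu$-almost every $\env$ and every $k\in\bbZ$, we have $Y^k_n/n\to v$ $\bbP^\env$-almost surely.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:speed}]
We first realize the crossings as functions of an i.i.d.\ sequence. Fix an enumeration of the countably many crossings $\gamma$ from $0$ to $1$. Split $[0,1)$ into consecutive intervals of lengths $W(\gamma)/\beta_0$, and let $f(\env,u)$ be the crossing whose interval contains $u$. Under a probability measure $\bbQ$, let $\env$ have law $\mu$, and let $(U_i)_{i\in\bbZ}$ be i.i.d.\ uniform on $[0,1)$ and independent of $\env$. Given $\env$, the translated paths
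$$
\Gamma_i=i+f(\theta^i\env,U_i),\qquad i\in\bbZ,
$$
have joint law $\bbP^\env$.

Next we compute the mean length of a crossing. Let $N_{i,j}$ be the number of steps of $\Gamma_i$ that start at $j$. Under $\bbQ$, the paths $\Gamma_0$ and $\Gamma_i-i$ have the same law, and hence so do $N_{0,-i}$ and $N_{i,0}$. Thus
\begin{equation}\label{eq:transport}
\bbE^\bbQ\big[|\Gamma_0|\big]=\sum_{i\geq0}\bbE^\bbQ[N_{0,-i}]=\sum_{i\geq0}\bbE^\bbQ[N_{i,0}].
\end{equation}
The sum $N_{0,0}+\dots+N_{m-1,0}$ counts the visits of $\Gamma_0\cdots\Gamma_{m-1}$ to $0$. A crossing from $0$ to $m$ with one marked visit to $0$ is the same thing as a path from $0$ to $0$ avoiding $m$, followed by a crossing from $0$ to $m$. The total weight of the second piece cancels the denominator in \eqref{eq:Y}, so
$$
\bbE^\env[N_{0,0}+\dots+N_{m-1,0}]=\sum_{\substack{\gamma\text{ from }0\text{ to }0\\ \gamma\text{ avoids }m}}W(\gamma).
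$$
This increases to $S$ as $m\to\infty$. By \eqref{eq:transport} and monotone convergence, $\bbE^\bbQ[|\Gamma_0|]=\bbE_\mu[S]=1/v$.

Finally, $Y^k$ first reaches $m>k$ at time $T_m=|\Gamma_k|+\dots+|\Gamma_{m-1}|$. Birkhoff's theorem for the i.i.d.\ sequence $(\ww_i,U_i)_{i\in\bbZ}$ gives $T_m/m\to1/v$ $\bbQ$-almost surely. For $T_m\leq n<T_{m+1}$, we then have $n/m\to1/v$ and $|Y^k_n-m|\leq T_{m+1}-T_m=o(m)$. Hence $Y^k_n/n\to v$ $\bbQ$-almost surely, and Fubini's theorem concludes the proof.
\end{proof}

\subsection{MERW associated with an arbitrary eigenvector}

\begin{thm}[Duboux, Gerin and Offret \cite{DGO}]\label{th:main}
Assume (Hyp-$\nu$), and let $v>0$ be given by \eqref{eq:S} and \eqref{eq:v}. For $\mu$-almost every $\env$, every positive $\lambda$-eigenvector $\psi$ and every $k\in\bbZ$,
$$
\bbP^{\env,\psi}_k\Big(\lim_{n\to\infty}\frac{X_n}n=v\Big)+\bbP^{\env,\psi}_k\Big(\lim_{n\to\infty}\frac{X_n}n=-v\Big)=1.
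$$
In particular, $X_n$ tends almost surely to $+\infty$ or to $-\infty$, with speed $v$ in the first case and $-v$ in the second.
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:main}]
The reflection $(\ww_i)\mapsto(\ww_{-i})$ preserves $\mu$. So for $\mu$-almost every $\env$, the conclusion of Proposition \ref{prop:speed} holds both for $\env$ and for its reflection. Fix such an $\env$, and then any $\psi$ and $k$.

By Proposition \ref{prop:crossings}, $X_n/n\to v$ almost surely on $\{\sup X=+\infty\}$. The process $-X$ is the MERW associated with $(\psi_{-i})$ in the reflected environment, so likewise $X_n/n\to-v$ almost surely on $\{\inf X=-\infty\}$. Almost surely one of these two events occurs, since an irreducible Markov chain on $\bbZ$ leaves every finite set.
\end{proof}

\subsection{The eigenvectors and the direction of escape}

The main theorem is now proved. We deduce from it which eigenvectors exist and which way each MERW goes. Define two positive sequences by
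$$
\psi^+_0=\psi^-_0=1,\qquad\psi^+_i=\beta_i\,\psi^+_{i+1},\qquad\psi^-_i=\alpha_i\,\psi^-_{i-1}\qquad(i\in\bbZ).
$$

\begin{cor}\label{cor:eigen}
Assume (Hyp-$\nu$). For $\mu$-almost every $\env$, we have $\psi^+\neq\psi^-$, and the positive $\lambda$-eigenvectors with $\psi_0=1$ are exactly the sequences $\psi=\kappa\psi^++(1-\kappa)\psi^-$ with $0\leq\kappa\leq1$. For each of them and each $k\in\bbZ$,
$$
\bbP^{\env,\psi}_k\Big(\lim_{n\to\infty}\frac{X_n}n=v\Big)=\frac{\kappa\psi^+_k}{\kappa\psi^+_k+(1-\kappa)\psi^-_k}.
$$
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:eigen}]
Splitting crossings according to their first step gives $\lambda\beta_i=1+\ww_i\beta_i+\beta_{i-1}\beta_i$. Multiplying by $\psi^+_{i+1}$, we get $A\psi^+=\lambda\psi^+$. By symmetry $\psi^-$ is also an eigenvector, and hence so is every convex combination of the two.

Conversely, let $\psi$ be a positive $\lambda$-eigenvector with $\psi_0=1$. Since $\beta_k\cdots\beta_{m-1}=\psi^+_k/\psi^+_m$, letting $m\to\infty$ in \eqref{eq:hit} and in its mirror image shows that the limits $\kappa=\lim\psi_m/\psi^+_m$ and $\kappa'=\lim\psi_{-m}/\psi^-_{-m}$ exist, and that for all $k$,
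$$
\bbP^{\env,\psi}_k(\sup X=+\infty)=\frac{\kappa\,\psi^+_k}{\psi_k},\qquad
\bbP^{\env,\psi}_k(\inf X=-\infty)=\frac{\kappa'\,\psi^-_k}{\psi_k}.
$$
By Theorem \ref{th:main}, these are the probabilities of the speeds $v$ and $-v$, and they add up to $1$. So $\psi=\kappa\psi^++\kappa'\psi^-$, and taking $k=0$ gives $\kappa+\kappa'=1$. For $\psi=\psi^+$ we have $\kappa=1$, whereas for $\psi=\psi^-$ we have $\kappa'=1$. Therefore $\psi^+\neq\psi^-$, and the coefficient $\kappa$ in the statement is unique.
\end{proof}

Taking $\kappa=1$ and $\kappa=0$, the two extremal MERWs have speeds $v$ and $-v$ almost surely under the quenched law. Integrating over $\env$ gives the same under the annealed law. This is \cite[Theorem 3.1]{DGO}.

\section{Discussion and remaining questions}

\begin{itemize}
\item The exceptional set of environments in Theorem \ref{th:main} is defined without reference to $\psi$. The eigenvector may therefore depend on the environment in an arbitrary way.
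\item The bound \eqref{eq:v} is quantitative. If each loop has weight $M$ with probability $p$ and weight $0$ otherwise, it gives $v\geq M(1-p)/(2+M)^2$. This has the right order in $1-p$, since $v\sim3(1-p)/(2+M)$ as $p\to1$ by \cite[Proposition 3.6]{DGO}.
\item The eigenvector cancels in Proposition \ref{prop:crossings} because a path can enter $[m,\infty)$ at only one vertex. This fails on the ladder $\bbZ\times\{0,1\}$ and for longer jumps, two extensions proposed in \cite{DGO}. There the successive entrance points would have to be controlled as well, which we have not done.
\end{itemize}

\appendix
\section{The one-sided expression of the speed}

In \cite{DGO}, the speed is first introduced as $1/\bbE_\mu[\overline S]$, where
$$
\overline S=\lambda\beta_0+\lambda\sum_{i\geq1}\beta_0\,\beta_{-1}^2\cdots\beta_{-i}^2,
$$
and is later rewritten using \eqref{eq:S}. The proof above does not use $\overline S$. For completeness, we check directly that it gives the same constant.

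Let $i\geq0$. A crossing from $0$ to $1$ with one marked visit to $-i$ consists of a path from $0$ to $-i$ avoiding $1$, followed by a crossing from $-i$ to $1$. The second pieces have total weight $\beta_{-i}\cdots\beta_0$. Reversing a first piece and appending the step from $0$ to $1$ is a bijection onto the crossings from $-i$ to $1$, and it divides weights by $\lambda$. Hence
$$
\bbE^\env[N_{0,-i}]=\frac{\lambda\,(\beta_{-i}\cdots\beta_0)^2}{\beta_0}.
$$
Summing over $i$ gives $\bbE^\env[|\Gamma_0|]=\overline S$, and so $\bbE_\mu[\overline S]=\bbE^\bbQ[|\Gamma_0|]=1/v$.

The variables $S$ and $\overline S$ are identified in \cite[Remark 3.3]{DGO}. In fact only their means agree, since $S$ depends on $\ww_1$ and $\overline S$ does not. This has no effect on the value of $v$.

\end{document}
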